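\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lot}{\otimes^{\mathbb L}}
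\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}

\title{Recovering a Variety from the Noncommutative\\ Deformations of a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The base of a smooth threefold flop is determined, complete locally, by the noncommutative deformations of the flopping curve. We prove recovery theorems of this kind for general projective varieties. Every smooth projective variety of dimension at least three is determined up to isomorphism by the noncommutative deformation algebra of one unobstructed complete intersection curve, and indeed by a finite-dimensional quotient of this algebra.

The main ingredient is a local theorem: the derived deformation algebra of a very free subvariety of less than half the ambient dimension determines its formal neighbourhood. For curves of any genus the underived algebra suffices, but for surfaces it does not. We also prove a derived Donovan--Wemyss theorem for cone singularities of dimension at least four, with no hypersurface, Gorenstein or rationality hypothesis.
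\end{abstract}

\section{Introduction}

We recall the recovery theorems known for flops, state our results, and explain the method. We work over an algebraically closed field $k$ of characteristic zero.

\subsection{The contraction algebra}
Donovan and Wemyss \cite{DW} attach to a flopping curve in a threefold a finite-dimensional algebra, which represents the noncommutative deformations of the curve. They conjectured that for smooth threefolds this \emph{contraction algebra} determines the completed base of the flop. Booth \cite{Booth} enhanced it to a dga, identified this dga with the Koszul dual of the derived endomorphism algebra of the curve, and proved a derived form of the conjecture using work of Hua and Keller \cite{HK}. The conjecture itself is now a theorem \cite{JKM}, and smooth threefold flops have since been classified \cite{BW}.

The proofs in \cite{Booth,HK,JKM} need the base to be a hypersurface, because they end with the Mather--Yau theorem. The invariants themselves need neither a hypersurface nor a contraction. Any smooth projective subvariety $Z$ of a smooth variety $X$ has a \emph{derived deformation algebra} $\Gamma(X,Z)$, the Koszul dual of $\R\End_X(\OO_Z)$, and a \emph{deformation algebra} $\Lambda(X,Z)=H^0\Gamma(X,Z)$. Both depend only on the formal completion $\hat X$ of $X$ along $Z$. One can therefore ask the Donovan--Wemyss question in general: when do these algebras determine the geometry?

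\subsection{Subvarieties which move}
Call $Z$ \emph{unobstructed} if the Hilbert scheme of $X$ is smooth at $[Z]$. Call it \emph{very free} if in addition the sections of its normal bundle take arbitrary values on any subscheme of length two. For rational curves this is the usual notion. The commutative deformation ring of such a $Z$ is a power series ring, so it records a single integer. The noncommutative one records far more.

\begin{thma}[\ref{main}]
Let $Z\subset X$ and $Z'\subset X'$ be very free subvarieties, each of dimension less than its codimension. Then $\Gamma(X,Z)\simeq\Gamma(X',Z')$ if and only if $\hat X\cong\hat X'$. If $Z$ and $Z'$ are curves, this holds if and only if $\Lambda(X,Z)\cong\Lambda(X',Z')$.
\end{thma}

Beyond curves the derived structure is needed. There are infinitely many non-isomorphic neighbourhoods of very free planes in fivefolds for which $\Lambda$ is the same commutative ring (\ref{planes}). The theorem fails for curves on surfaces, so the dimension hypothesis cannot be omitted (\ref{cubics}).

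\subsection{Projective varieties}
A \emph{complete intersection curve} in an $n$-fold will mean a smooth connected curve which is the scheme-theoretic intersection of $n-1$ very ample divisors. Every smooth projective variety of dimension at least three contains an unobstructed one (\ref{exist}).

\begin{thma}[\ref{global}, \ref{finite}]
Let $C\subset X$ and $C'\subset X'$ be unobstructed complete intersection curves in smooth projective varieties of dimension at least three. If $\Lambda(X,C)\cong\Lambda(X',C')$, then $(X,C)\cong(X',C')$. It is enough to have an isomorphism modulo the $\nu$-th powers of the maximal ideals, where $\nu$ depends only on the number of generators of $\Lambda(X,C)$.
\end{thma}

For instance, a smooth quintic threefold is determined by a local algebra on twelve generators, the deformation algebra of any smooth plane section (\ref{quintic}). There is also a version for normal Cohen--Macaulay varieties, which covers singular minimal models (\ref{singular}). In categorical terms, Gabriel's theorem \cite{Gabriel} recovers $X$ from all of its coherent sheaves, whereas we use only the iterated self-extensions of one sheaf.

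\subsection{Cones and the derived Donovan--Wemyss conjecture}
Let $Y$ be a smooth projective variety of dimension at least three, with an ample line bundle $L$. The total space $X$ of $L^{-1}$ resolves the spectrum of $R=\bigoplus_{j\ge0}H^0(Y,L^j)$, and every curve in $Y$ is contracted to the vertex. For such a curve, $\Gamma(X,C)$ is the analogue of Booth's derived contraction algebra.

\begin{thma}[\ref{cones}, \ref{conecor}]
Let $C\subset Y$ be an unobstructed complete intersection curve, one of whose defining divisors is linearly equivalent to $aH$ with $H$ very ample and $a\ge3$. Then $\Gamma(X,C)$ determines the graded ring $R$ among all data $(Y,L,C)$ of this kind. The algebra $\Lambda(X,C)$ determines $Y$, but is independent of $L$.
\end{thma}

We do not prove a recovery theorem for arbitrary isolated singularities. Our method needs the subvariety to move, so it also gives no new proof for threefold flops.

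\subsection{Incidence and twistor theory}
Two distinct smooth curves meet exactly when their structure sheaves have a nonsplit extension. Thus $\Lambda$ knows which pairs of nearby curves meet, and $\Gamma$ knows the same in higher dimension. We show that the normal cone of this incidence relation along the diagonal is projectively dual to the family of projectivised conormal bundles. Biduality then recovers the universal family. On the universal family, the fibres of the map to $X$ are singled out by an integrability condition, and this recovers $\hat X$.

Noncommutative deformations of modules go back to Laudal \cite{Laudal}; see \cite{Segal,ELO} for the $A_\infty$ and derived theories. The resulting thickenings of moduli spaces are studied in \cite{Kapranov,Toda}, and the case of linear subspaces of projective space in \cite{ELO,Kawamata}. Recovering a space from an incidence relation is an old idea; see Chow \cite{Chow}. Recovering a neighbourhood from a geometric structure on a deformation space is the principle of Penrose's twistor theory \cite{Penrose}, and related structures are studied in \cite{Merkulov,HM,Hwang}. Our Lemma \ref{foliation} is an argument of that kind. What we add is that the deformation algebras determine the necessary structure, together with the consequences above.

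\subsection{Organisation of the paper}
In Section 2 we extract from the deformation algebras a complex on the square of the moduli space. Section 3 studies its support, and Section 4 proves the local theorem. Section 5 treats projective varieties, Section 6 treats contracted curves, and Section 7 gives examples.

\subsection{Notation and conventions}
Varieties are integral and quasi-projective. A \textbf{pair} $(X,Z)$ is a smooth variety $X$ with a smooth projective subvariety $Z$ of dimension $d\ge1$, codimension $r\ge1$ and normal bundle $N$. Objects attached to a second pair carry a prime. If $X$ is smooth only along $Z$, local notions refer to its smooth locus. We write $\PP(V)$ for the space of lines in $V$, and $V^*$ for the dual. Gradings are cohomological.

\section{Deformation theory}

In this section we isolate the information that we will use from the deformation algebras.

\subsection{The deformation algebras}
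Let $(X,Z)$ be a pair and put $E=\R\End_X(\OO_Z)$. Its cohomology is finite-dimensional, lies in nonnegative degrees, and is $k$ in degree zero. Put $V=H^1(E)=\ext^1_X(\OO_Z,\OO_Z)$.

\begin{defn}
The \textbf{derived deformation algebra} $\Gamma(X,Z)$ is the dual of the bar construction on a minimal $A_\infty$-model of $E$, regarded as a pro-Artinian dga. The \textbf{deformation algebra} is the complete local algebra $\Lambda(X,Z)=H^0\Gamma(X,Z)$.
\end{defn}

We write $\Gamma\simeq\Gamma'$ for weak equivalence of pro-Artinian dgas. By Koszul duality this amounts to a quasi-isomorphism $E\simeq E'$ (cf.\ \cite[Chapters 3, 4]{Booth}), and the reader may take this as the definition. Explicitly,
\begin{equation}\label{pres}
\Lambda=k\langle\!\langle V^*\rangle\!\rangle\big/\big(\text{image of }\textstyle\sum_{j\ge2}m_j^*\big),
\end{equation}
where $m_j:V^{\otimes j}\to H^2(E)$ are the $A_\infty$-operations and we divide by the closed ideal. The abelianisation of $\Lambda$ prorepresents the commutative deformations of $\OO_Z$.

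Let $\cA\subset\Coh X$ be the full subcategory of iterated self-extensions of $\OO_Z$. There is an exact $k$-linear equivalence from finite-dimensional $\Lambda$-modules to $\cA$; this is the description of $\cA$ by twisted complexes in \cite[\S7.7]{Keller}. In particular, $\cA$ is closed under kernels, cokernels and extensions, and $\OO_Z$ is its only simple object.

\subsection{Commutative deformations}
\begin{lem}\label{moduli}
Suppose that $Z$ is unobstructed. The commutative deformation functor of $\OO_Z$ is prorepresented by a power series ring $A$. Put $\cM=\spec A$. The universal deformation is a line bundle $\cF$ on a smooth projective family $\cZ\subset X\times\cM$, and $A$ is a power series ring over the completed local ring of the Hilbert scheme at $[Z]$.
\end{lem}
\begin{proof}
The functor is prorepresentable because $\OO_Z$ is simple. By Nakayama's lemma a flat deformation over an Artinian local ring $T$ is locally cyclic. It is therefore a line bundle, trivial on $Z$, on a flat deformation $Z_T\subset X_T$.

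Via the exponential, such line bundles are classified by $H^1(\m_T\OO_{Z_T})$. The modules $H^i(\OO_{Z_T})$ are free and commute with base change \cite[5.5]{Deligne}, so this group is $\m_T\otimes_TH^1(\OO_{Z_T})$. Hence the line bundle lifts along any lift of $Z_T$. So the forgetful map to the Hilbert functor is formally smooth. The family $\cZ$ is pulled back from the Hilbert scheme, and $\cF$ exists by Grothendieck's existence theorem.
\end{proof}

\subsection{The incidence complex}
For the rest of this section all pairs are unobstructed. Put $B=A\hat\otimes A$ and $\cB=\spec B$. For $i=1,2$, let $\cZ_i\subset X_B$ and $\cF_i$ be the pullbacks of $\cZ$ and $\cF$ along the two projections $\cB\to\cM$.

\begin{defn}
The \textbf{incidence complex} is $\cH=\R\Hom_{X_B}(\cF_1,\cF_2)$. We also put
\[I_1=\{p\in\cB: H^1(\cH\lot_B\kappa(p))\ne0\}.\]
\end{defn}
The sheaves $\cF_i$ are flat over $B$ with proper support. So $\cH$ is perfect and commutes with base change, and $I_1$ is closed.

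An isomorphism $A\cong A'$ identifies $B$ with $B'$, and identifies the tangent spaces $V$ and $V'$. Call it \textbf{admissible} if, for $\sigma,\tau\in V$, the Yoneda product $\sigma\tau$ vanishes in $H^2(E)$ exactly when it vanishes in $H^2(E')$.

\begin{prop}\label{derinv}
If $\Gamma\simeq\Gamma'$, there is an admissible isomorphism $A\cong A'$ under which $\cH\simeq\cH'$.
\end{prop}
\begin{proof}
Let $T$ be a commutative Artinian local $k$-algebra with residue field $k$. The sheaf $\OO_Z\otimes T$ is perfect on $X_T$, with endomorphism dga $E\otimes T$. So the localising subcategory that it generates is $T$-linearly dg equivalent to $D(E\otimes T)$, compatibly with change of $T$.

This subcategory contains $\OO_Z$, and hence every flat deformation of $\OO_Z$ over $T$. Conversely, a complex $G$ on $X_T$ with $G\lot_Tk\simeq\OO_Z$ is a flat deformation. Deformations of $\OO_Z$ are therefore the same as objects $M\in D(E\otimes T)$ with $M\lot_Tk\simeq E$. Thus a quasi-isomorphism $E\simeq E'$ identifies the deformation functors, and gives $A\cong A'$. On tangent spaces it is the induced map on $H^1$, so it is admissible.

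Taking $T=B/\m_B^j$ shows that $\cH\lot_BT\simeq\cH'\lot_BT$ for every $j$. Represent $\cH$ and $\cH'$ by minimal complexes of finite free modules. They are then isomorphic modulo $\m_B^j$. Lift such an isomorphism to a graded map $\phi$. If $\delta$ is the differential of the Hom complex, then $\delta\phi\equiv0$ modulo $\m_B^j$. For large $j$, the Artin--Rees lemma gives $\phi_1\equiv0$ modulo $\m_B$ with $\delta\phi_1=\delta\phi$. Then $\phi-\phi_1$ is an isomorphism of complexes.
\end{proof}

\begin{prop}\label{clinv}
If there is a $k$-linear equivalence $\cA\simeq\cA'$, for example if $\Lambda\cong\Lambda'$, then there is an admissible isomorphism $A\cong A'$ under which $I_1=I_1'$.
\end{prop}
\begin{proof}
The equivalence sends $\OO_Z$ to $\OO_{Z'}$. For $T$ as above, let $\cA_T$ be the category of objects of $\cA$ with a $T$-action. It is a full extension-closed subcategory of $\Coh X_T$. By the local flatness criterion, the flat deformations of $\OO_Z$ are the objects $F\in\cA_T$ with $F/\m_TF\cong\OO_Z$ whose length in $\cA$ is $\dim_kT$. So $\cA$ determines the deformation functor, and the groups $\ext^1_{X_T}(F_1,F_2)$ between any two deformations.

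We obtain $A\cong A'$. If $F_\sigma$ is the extension with class $\sigma\in V$, then $\sigma\tau=0$ exactly when $\tau$ lifts to $\ext^1(\OO_Z,F_\sigma)$. This is a condition in $\cA$, so the isomorphism is admissible.

Let $B\to k[[t]]$ be a local homomorphism, and put $h=\dim H^1(\cH\lot_Bk(\!(t)\!))$. A perfect complex over $k[[t]]$ is a sum of shifts of cyclic modules, so
\[\dim_kH^1\big(\cH\lot_Bk[t]/t^j\big)=hj+O(1).\]
The left side is the dimension of an $\ext^1$ group between two deformations. Hence $I_1$ and $I_1'$ contain the same arcs. Closed subsets of $\cB$ are determined by the arcs they contain, since the punctured spectrum is Jacobson and every one-dimensional integral quotient of $B$ has normalisation $k[[t]]$.
\end{proof}

\section{The incidence locus}

We now identify the support of $\cH$ and compute its normal cone along the diagonal.

\begin{setup}\label{setup}
The pair $(X,Z)$ satisfies $d<r$, and $Z$ is \textbf{very free}: it is unobstructed, and $H^0(N)\to H^0(N|_\zeta)$ is onto for every subscheme $\zeta\subset Z$ of length two.
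\end{setup}

Assume this throughout the section. Let $\rho:\cZ\to\cM$ be the projection, $\cN$ the normal bundle of $\cZ$ in $X\times\cM$, and $T_\cM$ the free module of continuous derivations of $A$. The Kodaira--Spencer map $\rho^*T_\cM\to\cN$ induces $V\to H^0(N)$ on the closed fibre, and this is onto by \ref{moduli}. We use the same letter for an element of $V$ and the section of $N$ that it gives.

All closed points of $\cZ$ lie in $Z$, so the Kodaira--Spencer map is onto. Let $\cK$ be its kernel. For $z\in Z$, the fibre $K_z\subset V$ consists of the $\sigma$ vanishing at $z$. Such a $\sigma$ has a derivative $d\sigma:T_zZ\to N_z$. Very freeness gives:
\begin{enumerate}
\item[(a)] for $w\ne z$, evaluation $K_z\to N_w$ is onto;
\item[(b)] for $0\ne v\in T_zZ$, the map $K_z\to N_z$, $\sigma\mapsto d\sigma(v)$, is onto.
\end{enumerate}
The relative Hilbert scheme of length two subschemes is proper over $\cM$. So (a) and (b) hold on every geometric fibre of $\rho$, with $V$ replaced by the fibre of $T_\cM$.

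\begin{defn}
Put $J=\cZ_1\cap\cZ_2$, with its proper projection $\pi:J\to\cB$. The \textbf{incidence locus} is the reduced closed subscheme $I=\pi(J)$. Let $Q\subset\PP(T_\cM)$ be the image of $\PP(\cK)$.
\end{defn}

Thus $Q$ parametrises the infinitesimal deformations whose normal vector field has a zero. Let $\tilde\cB$ be the blowup of $\cB$ along the diagonal $\Delta\cong\cM$. Its exceptional divisor is canonically $\PP(T_\cM)$.

\begin{prop}\label{incidence}\hfill
\begin{enumerate}
\item $J$ is regular and integral, of codimension $r$ in each $\cZ_i$.
\item The closure of $I\setminus\Delta$ in $\tilde\cB$ meets $\PP(T_\cM)$ in the set $Q$.
\item The map $\pi:J\to I$ is birational.
\end{enumerate}
\end{prop}
\begin{proof}
Write $A=k[[s_1,\dots,s_m]]$ and $B=A[[u_1,\dots,u_m]]$, where the second projection is $s\mapsto s+u$. Let $f_1,\dots,f_r$ be local equations for $\cZ$ at $z\in Z$. Then $J$ is cut out in $\cZ_1$ near $z$ by
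\begin{equation}\label{taylor}
g_j=\sum_iu_i\frac{\partial f_j}{\partial s_i}+O(u^2),\qquad 1\le j\le r.
\end{equation}
Up to sign, $(\partial f_j/\partial s_i)$ is the matrix of the Kodaira--Spencer map, which has rank $r$. So $J$ is regular of codimension $r$ at its closed points, hence everywhere. It is connected, since every nonempty closed subset meets the closed fibre $Z$. By symmetry in the two factors this proves 1.

Put $W=\cZ_1\times_\cB\tilde\cB$. This is a regular scheme, and the preimage $P$ of the exceptional divisor is a Cartier divisor containing all its closed points. By \eqref{taylor}, the ideal of the preimage of $J$ is divisible by the ideal of $P$. Dividing defines a subscheme $J^\dagger\subset W$, locally cut out by $r$ equations, which agrees with $J$ away from $P$. Again by \eqref{taylor}, $J^\dagger\cap P=\PP(\cK)$ as schemes.

Now $\PP(\cK)$ is regular of codimension $r+1$ in $W$. So the equations of $J^\dagger$ and $P$ together form part of a regular system of parameters, and $J^\dagger\setminus P$ is dense in $J^\dagger$. The image of the proper map $\pi^\dagger:J^\dagger\to\tilde\cB$ is therefore the closure of $I\setminus\Delta$. This proves 2.

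Fix $z\in Z$. By (a), the $\sigma\in K_z$ with a second zero lie in a subset of codimension at least $r-d>0$. By (b), those with $d\sigma$ not injective lie in a subset of codimension at least $r-d+1$. So the zero scheme of a general $\sigma\in K_z$ is the reduced point $z$. This zero scheme is the fibre of $\pi^\dagger$ over $[\sigma]$. Since $\pi^\dagger$ is proper, it is a closed immersion over a neighbourhood of $[\sigma]$. The preimage of that neighbourhood meets $J^\dagger\setminus P$, which proves 3.
\end{proof}

\begin{cor}\label{support}
There is a line bundle $\cG$ on $J$ with $\R\mathcal{H}om(\cF_1,\cF_2)\simeq\cG[-r]$, so that $\cH\simeq\R\pi_*\cG[-r]$. The support of $\cH$ is $I$. If $Z$ is a curve, then also $I_1=I$.
\end{cor}
\begin{proof}
By \ref{incidence}(1), local equations for $\cZ_1$ form a regular sequence on $\cZ_2$. The first claim follows from the Koszul resolution of $\cF_1$.

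The support of $\cH$ and the set $I_1$ are closed subsets of $I$, so it suffices to look at the generic point $\eta$ of $I$. By \ref{incidence}, $B_\eta$ is regular local of dimension $r-d$, and $\cH_\eta\simeq\kappa(\eta)[-r]$. This is nonzero. If $d=1$, then
\[H^1(\cH\lot_B\kappa(\eta))=\mathrm{Tor}^{B_\eta}_{r-1}(\kappa(\eta),\kappa(\eta))\ne0.\qedhere\]
\end{proof}

\begin{lem}\label{dual}
The inclusion $\cN^*\subset\rho^*T_\cM^*$ embeds $\Sigma=\PP(\cN^*)$ as a closed subscheme of $\PP(T_\cM^*)$. This subscheme is determined by $A$ and $I$.
\end{lem}
\begin{proof}
Work on a geometric fibre over $\cM$. By (a), the subspaces $N_z^*\subset V^*$ meet pairwise in zero, so the map is injective. It is linear on each $\PP(N_z^*)$. At $[\lambda]\in\PP(N_z^*)$, its derivative modulo the directions along $\PP(N_z^*)$ is
\[T_zZ\longrightarrow V^*/N_z^*=K_z^*,\qquad v\longmapsto\big(\sigma\mapsto\lambda(d\sigma(v))\big).\]
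This is injective by (b). So we have a closed embedding on each fibre, and by properness over $\cM$.

The same formula shows that the hyperplane given by $\sigma\in V$ is tangent to $\Sigma$ at $[\lambda]$ exactly when $\sigma\in K_z$ and $\lambda\circ d\sigma=0$. Since $d<r$, every $\sigma\in K_z$ admits a nonzero such $\lambda$. Hence, on each geometric fibre, $Q$ is the dual variety of $\Sigma$. In characteristic zero an irreducible projective variety is the dual of its dual \cite[Chapter 1, Theorem 1.1]{GKZ}. So $Q$ determines the generic fibre of $\Sigma$, and hence its closure $\Sigma$. Finally, $I$ determines $Q$ by \ref{incidence}(2).
\end{proof}

\section{A recovery theorem}

Let $(X,Z)$ and $(X',Z')$ be as in Setup \ref{setup}. We recover first the universal family and then its map to $X$.

\begin{lem}\label{family}
Suppose that an admissible isomorphism $A\cong A'$ identifies $I$ with $I'$. Then there is an isomorphism $\theta:\cZ\to\cZ'$ over $\cM$ with $\theta^*\cK'=\cK$ inside $\rho^*T_\cM$.
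\end{lem}
\begin{proof}
By \ref{dual} we have $\Sigma=\Sigma'$. This scheme has two projective bundle structures $p:\Sigma\to\cZ$ and $p':\Sigma\to\cZ'$. Their fibres are linear spaces of positive dimensions $r-1$ and $r'-1$. We first compare them on the closed fibre $\Sigma_0$, by a standard argument (cf.\ \cite{Sato}).

A morphism from a projective space is either constant or finite. If $p'$ contracts one fibre of $p$, then it contracts all of them, as one sees by pulling back an ample bundle. In that case $p$ is not finite on the fibres of $p'$, so it contracts them too. The same holds with $p$ and $p'$ exchanged.

Suppose that neither map contracts the fibres of the other. Then
\[r-1\le d'\le r'-1\le d\le r-1,\]
so all these numbers are equal. Each fibre of $p$ then maps finitely onto $Z'$. It meets each fibre of $p'$ in a nonempty finite linear space, that is, in one point. So $\Sigma_0\to Z\times Z'$ is bijective, hence an isomorphism. It follows that $Z\cong Z'\cong\PP^d$, and that the hyperplane bundle of $\Sigma_0$ is $\OO(1,1)$.

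Put $U=H^0(\OO_Z(1))$ and $U'=H^0(\OO_{Z'}(1))$. Pushing forward $\OO(1,1)$ gives
\[N=\OO_Z(1)\otimes U',\qquad N'=U\otimes\OO_{Z'}(1),\qquad V=U\otimes U'.\]
Since $H^1(N)=H^2(\OO_Z)=0$, the Yoneda product on $V$ is the wedge product into $H^0(\wedge^2N)$. The same holds for $Z'$. Choose independent $a_1,a_2\in U$ and $0\ne b\in U'$. The wedge product of $a_1\otimes b$ and $a_2\otimes b$ vanishes on $Z$ but not on $Z'$. This contradicts admissibility.

So $p$ and $p'$ have the same fibres on $\Sigma_0$. The pullback under $p'$ of an ample bundle has constant degree on the fibres of $p$ over the connected scheme $\cZ$, and this degree is zero. Hence $p'=\theta p$ for a morphism $\theta$, which is invertible by symmetry. The fibres of $p$ and $p'$ are the same linear spaces, so $\theta^*\cN'^*=\cN^*$. Now take annihilators.
\end{proof}

Let $\hat\cZ$ be the completion of $\cZ$ along $Z$, with its projection $\ev:\hat\cZ\to\hat X$.

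\begin{lem}\label{foliation}
For $\theta$ as in \ref{family}, there is an isomorphism $\psi:\hat X\to\hat X'$ with $\psi\circ\ev=\ev'\circ\hat\theta$.
\end{lem}
\begin{proof}
Both $\hat\cZ$ and $\hat X$ have underlying space $Z$. On conormal bundles $\ev$ induces the subbundle inclusion $N^*\subset V^*\otimes\OO_Z$. Over a small affine open $U\subset Z$, choose coordinates $w_1,\dots,w_{m-r}$ among the $s_i$ which span a complement. The map
\[\OO_{\hat X}(U)[[w_1,\dots,w_{m-r}]]\longrightarrow\OO_{\hat\cZ}(U)\]
is an isomorphism on associated graded rings, hence an isomorphism.

Let $\cT$ be the sheaf of continuous derivations of $\OO_{\hat\cZ}$, and $\cV\subset\cT$ the relative tangent bundle of $\ev$. Since $k$ has characteristic zero, $\OO_{\hat X}$ is the subsheaf of $\OO_{\hat\cZ}$ killed by $\cV$. Identifying $\hat\cZ$ with $\hat\cZ'$ via $\theta$, it is enough to show that $\cV=\cV'$.

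Let $\cT_\rho$ be the kernel of $\cT\to\rho^*T_\cM$, and $\cD$ the preimage of $\cK$. Both are the same for the two pairs. Choose formal coordinates $(x,y)$ on $X$ at $z\in Z$ with $Z=\{y=0\}$, and write the family as $y=h(x,s)$. In the coordinates $(x,s)$ on $\hat\cZ$, the bundle $\cD$ is the common kernel of the forms
\[\alpha_j=\sum_i\frac{\partial h_j}{\partial s_i}\,ds_i,\qquad\text{and}\qquad d\alpha_j=\sum_{a,i}\frac{\partial^2h_j}{\partial x_a\partial s_i}\,dx_a\wedge ds_i.\]
Moreover $\cV$ is cut out in $\cD$ by $dx=0$. So $\cD=\cT_\rho\oplus\cV$ and $\cV\cong\cK$.

The Lie bracket induces an $\OO$-linear form $\ell:\wedge^2\cD\to\cT/\cD\cong\cN$. It vanishes on each of the integrable subbundles $\cT_\rho$, $\cV$ and $\cV'$. The formula for $d\alpha_j$ shows that, up to a fixed sign,
\[\ell(v,\sigma)=d\sigma(v)\qquad(v\in T_zZ,\ \sigma\in K_z).\]
Since $\cV'$ is also a complement to $\cT_\rho$ in $\cD$, it is the graph of a map $\phi:\cV\to\cT_\rho$. The vanishing of $\ell$ on $\cV'$ says that $\phi$ is killed by the bundle map
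\[\mathcal{H}om(\cV,\cT_\rho)\to\mathcal{H}om(\wedge^2\cV,\cN),\qquad\phi\mapsto\big(\sigma\wedge\tau\mapsto\ell(\phi\sigma,\tau)-\ell(\phi\tau,\sigma)\big).\]

This map is injective on the fibre at each $z$. Indeed, suppose that $\phi_z$ is in the kernel and $v=\phi_z(\tau)\ne0$. Then $d\sigma(v)=d\tau(\phi_z\sigma)$ for all $\sigma\in K_z$. By (b), $d\tau:T_zZ\to N_z$ is onto, contradicting $d<r$. So the bundle map is injective, and $\phi=0$.
\end{proof}

\begin{thm}\label{main}
Let $(X,Z)$ and $(X',Z')$ be as in Setup \ref{setup}. The following are equivalent:
\begin{enumerate}
\item The formal schemes $\hat X$ and $\hat X'$ are isomorphic over $k$.
\item $\Gamma(X,Z)\simeq\Gamma(X',Z')$.
\end{enumerate}
If $Z$ and $Z'$ are curves, they are also equivalent to each of:
\begin{enumerate}
\item[3.] $\Lambda(X,Z)\cong\Lambda(X',Z')$.
\item[4.] The $k$-linear categories $\cA$ and $\cA'$ are equivalent.
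\end{enumerate}
\end{thm}
\begin{proof}
The dga $\R\End_X(\OO_Z)$ can be computed on $\hat X$, whose reduction is $Z$. So $1\Rightarrow2\Rightarrow3\Rightarrow4$. Assuming 2, we get an admissible isomorphism identifying $I$ with $I'$ from \ref{derinv} and \ref{support}. Assuming 4 for curves, we get one from \ref{clinv} and \ref{support}. In either case \ref{family} and \ref{foliation} give 1.
\end{proof}

\section{Projective varieties}

We now pass from formal neighbourhoods to the varieties themselves.

\subsection{Birational recovery}
Recall that $Z$ is \textbf{G3} in $X$ if the map $K(X)\to K(\hat X)$, from rational functions to formal rational functions, is an isomorphism.

\begin{lem}\label{birational}
If $Z\subset X$ and $Z'\subset X'$ are G3, then every isomorphism $\psi:\hat X\to\hat X'$ is the completion of an isomorphism between Zariski neighbourhoods of $Z$ and $Z'$.
\end{lem}
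\begin{proof}
The map $\psi$ identifies the function fields, so it defines a birational map $f$. For $z\in Z$, faithful flatness gives $\OO_{X,z}=K(X)\cap\OO_{\hat X,z}$. So $f$ identifies $\OO_{X,z}$ with $\OO_{X',\psi(z)}$. A birational map is an open immersion on the locus where it is a local isomorphism, and this locus contains $Z$. The completion of $f$ is $\psi$ by continuity.
\end{proof}

So for G3 subvarieties, the equivalent conditions of \ref{main} imply that $X$ and $X'$ are birational. For complete intersections one can say more.

\subsection{Complete intersection curves}
If $C=D_1\cap\dots\cap D_{n-1}$ is a complete intersection curve, then $X$ is smooth along $C$ and $N=\bigoplus\OO_C(D_i)$. The summands are very ample, so $C$ is very free as soon as it is unobstructed. For a set $\Omega$ of indices put $D_\Omega=\sum_{l\in\Omega}D_l$.

\begin{lem}\label{exist}
Let $X$ be a normal Cohen--Macaulay projective variety of dimension $n\ge3$. A complete intersection curve is unobstructed provided that, for all $i$ and all nonempty $\Omega$ not containing $i$,
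\[H^1(\OO_X(D_i))=H^{|\Omega|}(\OO_X(D_i-D_\Omega))=H^{|\Omega|+1}(\OO_X(-D_\Omega))=0.\]
If $H$ is very ample and $t\gg0$, general divisors $D_i\in|2^itH|$ cut out such a curve.
\end{lem}
\begin{proof}
Each $D_i$ has unobstructed deformations. Indeed, line bundles on $X$ are unobstructed in characteristic zero, and sections lift by the first vanishing.

The other two conditions give $H^{|\Omega|}(\OO_{D_i}(D_i-D_\Omega))=0$. The Koszul resolution of $\OO_C$ on $D_i$ then shows that $H^0(\OO_{D_i}(D_i))\to H^0(\OO_C(D_i))$ is onto. So intersecting deformations of the $D_i$ gives a map from a smooth germ to the Hilbert scheme at $[C]$ which is onto on tangent spaces. Hence the Hilbert scheme is smooth there.

For the last claim, the general intersection misses the singular locus and is smooth and connected by Bertini. Every line bundle in the three conditions is a nonzero power of $\OO(tH)$, and every cohomological degree lies between $1$ and $n-1$. Now apply Serre vanishing and Serre duality.
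\end{proof}

\begin{thm}\label{global}
Let $C\subset X$ and $C'\subset X'$ be unobstructed complete intersection curves in smooth projective varieties of dimension at least three. Every isomorphism $\hat X\cong\hat X'$ extends to an isomorphism $X\cong X'$. In particular, $\Lambda(X,C)\cong\Lambda(X',C')$ if and only if $(X,C)\cong(X',C')$.
\end{thm}
\begin{proof}
By \ref{main} it suffices to prove the first claim. Speiser's theorem \cite[3.2]{Speiser} says that a closed subset of a smooth projective $n$-fold is G3 and meets every divisor if its complement has cohomological dimension less than $n-1$. This applies, since $X\setminus C$ is a union of $n-1$ affine opens. By \ref{birational} we obtain an isomorphism $f:U\to U'$ between neighbourhoods of the curves. The complements of $U$ and $U'$ have codimension at least two.

Let $M\subset X$ be the strict transform of $D_1'$. The section rings of $M$ and $D_1'$ agree, so $f$ extends to an isomorphism once we know that $M$ is ample.

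The line bundle $\OO_C(-M)$ is a direct summand of $N^*=\bigoplus\OO_C(-D_i)$. Its endomorphism ring is $k$, so one of the projections $\OO_C(-M)\to\OO_C(-D_i)$ is an isomorphism. For this $i$, put $S=\bigcap_{l\ne i}D_l$. Every component of $S$ meets the ample divisor $D_i$, and $S$ is a smooth surface along the connected curve $C=S\cap D_i$. So $S$ is an irreducible, generically reduced complete intersection, and hence an integral surface.

By the choice of $i$, the Cartier divisor $M|_S$ equals $C$ near $C$. It has no other components, since every curve on $S$ meets $C$. Thus $G=M-D_i$ is linearly trivial on $S$, and
\[G^2\cdot S=G\cdot D_i\cdot S=0.\]
The same equalities hold for a general smooth complete intersection surface $S_0$ from the same linear systems. By the Hodge index theorem $G|_{S_0}$ is numerically trivial, and by the Lefschetz hyperplane theorem so is $G$. Hence $M$ is ample.
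\end{proof}

With a mild condition on the degrees one can allow singularities. The curves constructed in \ref{exist} satisfy this condition.

\begin{thm}\label{singular}
Let $C\subset X$ and $C'\subset X'$ be unobstructed complete intersection curves in normal Cohen--Macaulay projective varieties of dimension at least three. Suppose that $D_1\cdot C<D_i\cdot C$ for all $i>1$, and likewise for $C'$. If $\Lambda(X,C)\cong\Lambda(X',C')$, then $(X,C)\cong(X',C')$.
\end{thm}
\begin{proof}
Identify $\hat X$ with $\hat X'$ using \ref{main}. Comparing the two splittings of $N$ gives $D_1\cdot C=D_1'\cdot C$. Restrict the canonical section of $\OO(\hat D_1')$ to $\hat D_1$. If the result were nonzero, its leading term along $C$ would be a nonzero section of
\[\OO_C(D_1')\otimes\Sym^j\Big(\bigoplus_{i>1}\OO_C(-D_i)\Big)\]
for some $j\ge1$. But this is a sum of line bundles of negative degree. So $\hat D_1\subset\hat D_1'$, and by symmetry the two are equal.

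Let $F$ be a line bundle on $X$, and let $C_t=\bigcap_i tD_i$. For $t\gg0$, Serre duality and vanishing give $H^q(F(-tD_\Omega))=0$ for all $q<n$ and all nonempty $\Omega$. The Koszul resolution then gives $H^0(X,F)=H^0(C_t,F)$. Passing to the limit, $H^0(X,F)=H^0(\hat X,F)$. Hence
\[X=\operatorname{Proj}\bigoplus_{j\ge0}H^0(\hat X,\OO(j\hat D_1))=X'.\]
The homogeneous ideal of the curve is the kernel of restriction to the reduction of $\hat X$, so $C$ corresponds to $C'$.
\end{proof}

\subsection{Finite-dimensional algebras}
\begin{thm}\label{finite}
For each $e$ there is an integer $\nu$ with the following property. Let $(X,C)$ and $(X',C')$ be as in \ref{global}, with $\dim\ext^1_X(\OO_C,\OO_C)\le e$. If the finite-dimensional algebras $\Lambda/\m^\nu$ and $\Lambda'/\m'^\nu$ are isomorphic, then $(X,C)\cong(X',C')$.
\end{thm}
\begin{proof}
We take $\nu\ge2$, so that the bound by $e$ holds for both pairs. We first show that such pairs are bounded. If $C$ has genus $g$, then $g+h^0(N)\le e$. Hence $n-1\le e$, and $D_i\cdot C\le e$ by Riemann--Roch. Put $H=\sum D_i$. The Khovanskii--Teissier inequality \cite[1.6.1]{Laz} gives
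\[H^n\le H^n\prod_iD_i^n\le(H\cdot D_1\cdots D_{n-1})^n\le e^{2n}.\]
So $X$ embeds in $\PP^{2n+1}$ with bounded degree, and the $D_i$ have degree at most $H^n$. The tuples $(X,D_1,\dots,D_{n-1})$ therefore form a bounded family. The hypotheses of \ref{global} are constructible in families. So all our pairs occur in one family, over a reduced scheme $\mathcal P$ of finite type, whose geometric fibres all satisfy these hypotheses.

Stratify $\mathcal P$ into affine pieces on which the relative derived endomorphism algebra of the curve has free cohomology. Homotopy transfer over each piece gives $A_\infty$-operations which specialise to minimal models on all fibres. By \eqref{pres}, the algebras $\Lambda/\m^\nu$ are then the fibres of a coherent sheaf of algebras on $\mathcal P$.

Let $S_\nu\subset\mathcal P\times\mathcal P$ be the set of points where the two algebras $\Lambda/\m^\nu$ are geometrically isomorphic. These sets decrease with $\nu$, and are constructible by Chevalley's theorem. Let $S$ be the set of points where the two pairs are geometrically isomorphic. It is a union of constructible sets, because the scheme of isomorphisms is locally of finite type.

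We claim that $\bigcap S_\nu\subset S$. At a geometric point of the intersection, the isomorphisms $\Lambda/\m^\nu\to\Lambda'/\m'^\nu$ form a torsor under the algebraic group $G_\nu=\mathrm{Aut}(\Lambda/\m^\nu)$. For fixed $\nu$, the images of the $G_\mu$ in $G_\nu$ form a descending chain of closed subgroups, which stabilises. So the inverse system of torsors is Mittag-Leffler and has nonempty limit. Thus $\Lambda\cong\Lambda'$, and the claim follows from \ref{global} over the field of the geometric point.

The constructible topology on $\mathcal P\times\mathcal P$ is compact. In it $S$ is open and each $S_\nu$ is closed. Hence $S_\nu\subset S$ for some $\nu$.
\end{proof}

\begin{rmk}
The proof does not give an explicit value of $\nu$.
\end{rmk}

\section{Contracted curves}

We return to contractions. Here the curve cannot leave the exceptional divisor, and the normal direction is visible only in the derived algebra.

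\begin{setup}\label{conesetup}
$X$ is a smooth variety of dimension at least four, and $Y\subset X$ is a smooth projective prime divisor such that $L=\OO_Y(-Y)$ is ample. The curve $C=D_1\cap\dots\cap D_r$ is an unobstructed complete intersection curve in $Y$, where $r=\dim Y-1$. Moreover $D_1\in|aH|$ with $H$ very ample and $a\ge3$.
\end{setup}

Such a curve exists for every $Y$ by \ref{exist}.

\begin{thm}\label{cones}
In Setup \ref{conesetup} one has $\Lambda(X,C)\cong\Lambda(Y,C)$. Given two such setups with $\Gamma(X,C)\simeq\Gamma(X',C')$, there is an isomorphism $f:Y\to Y'$ with $f(C)=C'$ and $f^*L'\cong L$.
\end{thm}
\begin{proof}
Every iterated self-extension $F$ of $\OO_C$ on $X$ is an $\OO_Y$-module. To see this, write $0\to F_1\to F\to F_2\to0$ with $F_1,F_2$ shorter. By induction, multiplication $F(-Y)\to F$ factors through a map $F_2\otimes L\to F_1$. This map vanishes because $\Hom(L|_C,\OO_C)=0$. So $\OO_C$ has the same deformations on $X$ as on $Y$, over any Artinian local algebra, commutative or not. This proves the first claim. It also shows that $C$ is unobstructed in $X$.

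\emph{The incidence complex.} Let $A,\cZ,J,I,\cG$ and $N$ refer to the pair $(Y,C)$, which satisfies Setup \ref{setup}. Let $\cH_X$ be the incidence complex of $(X,C)$. If $i$ is the inclusion of $Y_B$ in $X_B$, there is an exact triangle
\[\cF_1\otimes L[1]\to\mathbb Li^*i_*\cF_1\to\cF_1\to.\]
Applying $\R\Hom(-,\cF_2)$ and using \ref{support}, we get an exact triangle
\[\R\pi_*\cG[-r]\to\cH_X\to\R\pi_*(\cG\otimes L^{-1})[-r-1]\to,\]
where $L$ also denotes its pullback to $J$.

Let $\Delta^+\subset\cB$ be the locus where the two curves coincide. By \ref{moduli} it has codimension $h^0(N)\ge2r$. So its preimage in $J$ has codimension $h^0(N)-r\ge2$. Let $J^\circ$ be the complement of this preimage. Away from $\Delta^+$ the map $\pi$ is finite, and there
\begin{equation}\label{sheaves}
H^r(\cH_X)\cong\pi_*\cG,\qquad H^{r+1}(\cH_X)\cong\pi_*(\cG\otimes L^{-1}).
\end{equation}
In particular $\cH_X$ has support $I$.

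\emph{Recovering $Y$.} By \ref{derinv} there is an admissible isomorphism $A\cong A'$ with $\cH_X\simeq\cH_{X'}$, and so with $I=I'$. As in the proof of \ref{clinv}, admissibility depends only on the categories of self-extensions. So the isomorphism is also admissible for $(Y,C)$ and $(Y',C')$. By \ref{family}, \ref{foliation} and \ref{global}, there is an isomorphism $f:(Y,C)\to(Y',C')$ which identifies the completed universal families over $\cM$. Use it to identify $Y$ with $Y'$. Then $\cZ=\cZ'$ in $Y\times\cM$, and so $J=J'$.

\emph{Recovering $L$.} Put $M=L\otimes L'^{-1}$. The map $J^\circ\to I\setminus\Delta^+$ is finite and birational. So any $\OO_I$-linear map between torsion-free $\pi_*\OO_{J^\circ}$-modules is $\pi_*\OO_{J^\circ}$-linear. From \eqref{sheaves} we obtain isomorphisms
\[\cG\cong\cG',\qquad\cG\otimes L^{-1}\cong\cG'\otimes L'^{-1}\qquad\text{on }J^\circ.\]
Thus $M$ is trivial on $J^\circ$. As $J$ is regular and the complement has codimension at least two, $M$ is trivial on $J$. Restricting to the diagonal, it is trivial on $\cZ$.

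By \ref{moduli}, $\cM$ maps onto the spectrum of the local ring of the Hilbert scheme at $[C]$. So $M$ is trivial on the geometric generic complete intersection of members of $|D_1|,\dots,|D_r|$. A degree zero line bundle with a nonzero section on an integral projective curve is trivial. By semicontinuity, $M$ is therefore trivial on every integral curve which is such a complete intersection.

Let $S\subset Y$ be the surface cut out by general members of $|D_2|,\dots,|D_r|$. A general pencil in $|D_1|$ cuts a Lefschetz pencil on $S$, whose members are connected with at most one node. A reducible member would be $C_1+C_2$ with $C_1\cdot C_2=1$. Then $C_j^2=D_1\cdot C_j-1\ge2$ for $j=1,2$, contradicting the Hodge index theorem. So every member is integral.

Blow up the base points to obtain $\tilde S\to\PP^1$. The pullback of $M$ is trivial on every fibre, so it comes from $\PP^1$. It is also trivial on an exceptional curve, which is a section. Hence $M|_S$ is trivial. Since $\operatorname{Pic}Y\to\operatorname{Pic}S$ is injective by the Grothendieck--Lefschetz theorem, $M$ is trivial.
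\end{proof}

\begin{cor}[derived Donovan--Wemyss for cones]\label{conecor}
Let $Y$ be a smooth projective variety of dimension at least three with an ample line bundle $L$. Put $R=\bigoplus_{j\ge0}H^0(Y,L^j)$, and let $X\to\spec R$ be the resolution by the total space of $L^{-1}$. Let $C$ be a curve in the zero section as in Setup \ref{conesetup}. Given a second such resolution and curve with $\Gamma(X,C)\simeq\Gamma(X',C')$, the graded rings $R$ and $R'$ are isomorphic.
\end{cor}
\begin{proof}
The conormal bundle of the zero section is $L$, so \ref{cones} applies.
\end{proof}

\section{Computations}

We finish with one application and two examples which mark the limits of \ref{main}.

\begin{ex}[The quintic threefold]\label{quintic}
Let $X\subset\PP^4$ be a smooth quintic and $C$ a smooth plane section. Since $H^1(\OO_X(j))=H^2(\OO_X(j))=0$ for all $j$, the curve is unobstructed by \ref{exist}. It has genus $6$, and $N=\OO_C(1)^{\oplus2}$ has $h^0(N)=6$. So $\ext^1_X(\OO_C,\OO_C)$ has dimension $12$, and by Serre duality so does $\ext^2_X(\OO_C,\OO_C)$.

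Thus $\Lambda(X,C)$ has a presentation with twelve generators and twelve relations. Its abelianisation is $k[[s_1,\dots,s_{12}]]$ for every $(X,C)$. By \ref{global}, the algebra itself determines both the quintic and the curve.
\end{ex}

\begin{ex}[Planes in fivefolds]\label{planes}
Let $V=k^{10}$, and let $\alpha:k^7\otimes k^3\to V$ be a general linear map. Its restriction to $k^7\otimes z$ is injective for every line $z\subset k^3$, and its restriction to $k^7\otimes\Pi$ is surjective for every plane $\Pi\subset k^3$. Indeed, these conditions fail in codimensions $4$ and $5$, while $z$ and $\Pi$ move in two-dimensional families. So $\alpha$ defines a rank three bundle $N$ on $Z=\PP^2$ by
\[0\to\OO(-1)^{\oplus7}\to V\otimes\OO\to N\to0.\]
Let $X$ be the total space of $N$, containing $Z$ as the zero section. We have $H^0(N)=V$ and $H^1(N)=0$. The surjectivity condition on planes gives (a) and (b) of Section 3. So we are in Setup \ref{setup}, and $\ext^1_X(\OO_Z,\OO_Z)=V$.

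The bundles $\OO(-1)$ and $\OO(-2)$ have no cohomology, so the resolution
\[0\to\Sym^2(k^7)\otimes\OO(-2)\to k^7\otimes V\otimes\OO(-1)\to\wedge^2V\otimes\OO\to\wedge^2N\to0\]
gives $H^0(\wedge^2N)=\wedge^2V$. The Yoneda product followed by $\ext^2_X(\OO_Z,\OO_Z)\to H^0(\wedge^2N)$ is the wedge product. By \eqref{pres}, every commutator of generators is then the leading term of a relation in $\Lambda$. So the associated graded algebra of $\Lambda$ is a quotient of $\Sym V^*$. But $\Lambda$ maps onto $A=k[[V^*]]$. Hence
\[\Lambda(X,Z)\cong k[[s_1,\dots,s_{10}]]\]
for all general $\alpha$.

On the other hand, $(Z,N)$ determines $\alpha$ up to the action of $\mathrm{GL}_7\times\mathrm{GL}_3\times\mathrm{GL}_{10}$. This group has dimension $158$, and $\alpha$ moves in a space of dimension $210$. So there are infinitely many non-isomorphic formal neighbourhoods with the same algebra $\Lambda$. By \ref{main}, their derived deformation algebras are pairwise inequivalent.
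\end{ex}

\begin{ex}[Cubic surfaces]\label{cubics}
Let $C$ be a smooth hyperplane section of a smooth cubic surface $X$. It is a very free curve of genus one, with $d=r=1$. Here $\ext^1_X(\OO_C,\OO_C)$ has dimension four and $\ext^2_X(\OO_C,\OO_C)=H^1(N)=0$. So $\Gamma(X,C)=k\langle\!\langle x_1,x_2,x_3,x_4\rangle\!\rangle$ for all $(X,C)$, and it does not even determine $C$. Thus \ref{main} can fail when $d=r$, and the recovery statement of \ref{global} fails for surfaces.
\end{ex}

\end{document}
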